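\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}\newcommand{\sA}{\mathcal A}\newcommand{\sD}{\mathcal D}
\newcommand{\ft}{\mathfrak t}\newcommand{\fk}{\mathfrak k}\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\area}{area}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Projective manifolds admitting isomorphic \'etale covers of different degrees}
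\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E20, 14F35, 14J50, 14K05, 32J27}
\keywords{covering degree, \'etale correspondence, abelian scheme, torus action}

\begin{document}

\begin{abstract}
We show that a non-uniruled projective manifold has two isomorphic finite \'etale covers of different degrees if and only if some finite \'etale cover is an abelian scheme. For an arbitrary projective manifold, two such covers force a holomorphic torus action on a covering space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, a \emph{cover} of a complex projective manifold $X$ is a connected finite \'etale cover. We say that $X$ has \emph{property C} if any two covers of $X$ that are isomorphic as varieties have the same degree. The name comes from topology. Thurston asked which $3$-manifolds have this property with respect to homeomorphisms, and the answer, due to Wang--Wu and Yu--Wang \cite{WW94,YW99}, is that the exceptions are covered by a product of a surface and a circle or by a torus bundle. For the analogous problem on groups see \cite{Laz23}.

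In this paper we study Thurston's problem for projective manifolds of arbitrary dimension. Property C is clear if $X$ has a non-zero Chern number or is of general type, since there is then a non-zero invariant that is multiplicative under covers. The closest earlier work concerns the case where one of the two covers is $X$ itself, that is, \'etale endomorphisms. Fujimoto and Nakayama \cite{Fuj02,FN07} proved that a threefold with $\kappa(X)\ge 0$ and an endomorphism of degree at least two is covered by an abelian scheme. In higher dimension there are reduction theorems \cite{AKP08,NZ09}, and van Limbeek \cite{vL18} treated endomorphisms all of whose iterates are Galois. We begin with a restriction on the fundamental group.

\begin{theorem}\label{thmgroup}
Let $X$ be a projective manifold such that $\pi_1(X)$ has no infinite abelian normal subgroup. Then $X$ has property C.
\end{theorem}

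The reason is that the base of Campana's core fibration carries a canonical volume. Thus a difference of degrees can only come from the fibres, whose fundamental groups are virtually abelian. For manifolds that are not uniruled we obtain a complete answer.

\begin{theorem}\label{thmA}
Let $X$ be a projective manifold which is not uniruled. Then the following are equivalent:
\begin{enumerate}
\item $X$ does not have property C;
\item some cover of $X$ has an \'etale endomorphism of degree at least two;
\item some cover of $X$ is an abelian scheme of positive relative dimension over a projective manifold.
\end{enumerate}
\end{theorem}

Note that (3) is a biregular statement, and that $X$ is not assumed to be minimal or to have pluricanonical forms. In general, abelian varieties have to be replaced by real tori.

\begin{theorem}\label{thmB}
Let $X$ be a projective manifold which does not have property C, and let $\tX$ be its universal cover. Then, after replacing $X$ by a cover, there exist a free abelian normal subgroup $\Lambda\subset\pi_1(X)$ and a compact torus $T\simeq (S^1)^r$ of biholomorphisms of $\tX/\Lambda$ such that
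\begin{enumerate}
\item $T$ is normalised by $\pi_1(X)/\Lambda$, and
\item the map $\pi_1(T)\to\Lambda$ given by an orbit is not zero.
\end{enumerate}
In particular $\tX$ carries a holomorphic vector field without zeros.
\end{theorem}

For uniruled manifolds the problem cannot be reduced to endomorphisms.

\begin{theorem}\label{thmC}
There exists a uniruled projective manifold $X$ of dimension nine with isomorphic covers of degrees $4$ and $64$, such that no cover of $X$ has an \'etale endomorphism of degree at least two.
\end{theorem}

An endomorphism acts invertibly on the cohomology of $X$ and with finite order on the base of the Iitaka fibration \cite{NZ09}. Both tools are lost for a pair of covers, as Hecke correspondences show. We refine the core instead, using the Fourier--Mukai transform, until the fibres are homogeneous over abelian varieties. The minimal model program is not used.

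Theorems \ref{thmgroup}--\ref{thmB} rely on Campana's abelianity conjecture, proved in the recent preprint \cite{OAI26}. It enters only to show that the fundamental group of a fibre of the core has virtually abelian image in $\pi_1(X)$. This was known before if $\pi_1(X)$ is linear \cite[Sect.~7]{Cam04} or if the fibres have dimension at most three \cite{CC14}.

{\em Guide to the reader.} Section \ref{secbasic} sets up the language, proves Theorem \ref{thmgroup} and collects some lemmas on abelian varieties. The refinement of the core is carried out in Section \ref{secfib}. In Section \ref{sectorus} we construct the torus on the general fibres and extend its action across the singular ones, which gives Theorem \ref{thmB}. Theorems \ref{thmA} and \ref{thmC} are proved in Sections \ref{secnonuni} and \ref{secuni}. The last section can be read independently.

\section{Notation and basic results}\label{secbasic}

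We work over $\C$, and manifolds are connected. A very general point is a point outside a countable union of proper subvarieties.

\subsection{Commensurators}

Let $\Gamma=\pi_1(X)\subset\Aut(\tX)$. For commensurable subgroups $H,H'$ of a group we set $(H:H')=[H:H\cap H']/[H':H\cap H']$. Let $\Comm(X)$ be the group of all $g\in\Aut(\tX)$ such that $g\Gamma g^{-1}$ is commensurable with $\Gamma$. It does not change if $X$ is replaced by a cover, and
\[
\delta:\Comm(X)\to\Q_{>0},\qquad \delta(g)=(\Gamma:g\Gamma g^{-1})
\]
is a homomorphism. The elements of $\Comm(X)$ are exactly the lifts of isomorphisms $X_1\to X_2$ between covers $X_i=\tX/\Gamma_i$, and then $\delta(g)=[\Gamma:\Gamma_2]/[\Gamma:\Gamma_1]$. Thus $X$ has property C if and only if $\delta$ is trivial. For a given $g$, both $X_i$ can be chosen to dominate any prescribed cover.

\subsection{Fibrations}

A \emph{fibration} is a rational map $\varphi:X\dashrightarrow B$ that restricts to a smooth projective morphism $X^\circ\to B^\circ$ with connected fibres between smooth dense Zariski open subsets. We shrink $B^\circ$ whenever convenient, and a fibre $F$ is always a fibre over $B^\circ$. On a cover $X'$ the Stein factorisation induces a fibration $X'\dashrightarrow B'$.

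A \emph{leaf} is a connected component of the preimage in $\tX$ of a fibre. Since $\pi_1(X^\circ)\to\Gamma$ is onto, the group
\[
N=\operatorname{im}(\pi_1(F)\to\Gamma)
\]
is normal in $\Gamma$, and it is the stabiliser of every leaf.

We say that $g\in\Comm(X)$ \emph{preserves} $\varphi$ if the corresponding isomorphism $X_1\to X_2$ descends to a birational map $B_1\dashrightarrow B_2$. In this case $g$ conjugates $N\cap\Gamma_1$ to $N\cap\Gamma_2$, so $\delta_\varphi(g):=(N:gNg^{-1})$ is defined. Since $[\Gamma:\Gamma_i]=[N:N\cap\Gamma_i]\deg(B_i/B)$, we have
\begin{equation}\label{eqdelta}
\delta(g)=\delta_\varphi(g)\,\frac{\deg(B_2/B)}{\deg(B_1/B)}.
\end{equation}

Suppose that $N$ is virtually abelian. Being finitely generated, it has a free abelian subgroup $\Lambda$ of finite index that is normal in $\Gamma$. We set $V_\Q=\Lambda\otimes\Q$ and $V=\Lambda\otimes\R$. Every $g$ preserving $\varphi$ induces by conjugation an element $\rho(g)\in GL(V_\Q)$, and
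\begin{equation}\label{eqdet}
\delta_\varphi(g)=|\det\rho(g)|.
\end{equation}

\subsection{The core}

We use the following two results on special manifolds in the sense of Campana.

\begin{theorem}\cite[Sect.~1, 3, 5]{Cam04}\label{thmcore}
Every projective manifold $X$ has a canonical fibration $X\dashrightarrow B$, the core, whose very general fibre is special and whose orbifold base is a point or of general type. The core of a cover of $X$ is the induced fibration. The Albanese map of a special manifold is surjective with connected fibres.
\end{theorem}

Here general type means that for $p=\dim B$ there is a big $\Q$-divisor $K_B+\Delta$ on a smooth model of $B$ whose pluricanonical sections pull back to holomorphic sections of the tensor powers of $\Omega^p_X$.

\begin{theorem}\cite{OAI26}\label{thmabelian}
The fundamental group of a special compact K\"ahler manifold is virtually abelian.
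\end{theorem}

\begin{proposition}\label{propcore}
Let $\varphi$ be the core of $X$. Then $\Comm(X)$ preserves $\varphi$, the group $N$ is virtually abelian, and $\delta=\delta_\varphi$.
\end{proposition}

\begin{proof}
The first two statements follow from the preceding theorems. For the last one we may suppose $p=\dim B>0$. Let $R_m(X)$ be the space of holomorphic sections of $(\Omega^p_X)^{\otimes m}$ that are pull-backs of rational $m$-canonical forms on $B$, and set
\[
v(X)=\limsup_{m\to\infty} m^{-p}\dim R_m(X).
\]
This number is positive since $K_B+\Delta$ is big. It is finite since $R_m(X)$ embeds into $H^0(Z,mK_Z)$ for a general complete intersection $Z\subset X$ of dimension $p$. By \eqref{eqdelta} it suffices to show that $v(X')=e\,v(X)$ for every cover $X'$, where $e=\deg(B'/B)$. We may suppose that the cover is Galois.

Let $R\subset R'$ be the graded rings attached to $X$ and $X'$. The trace of $\C(B')/\C(B)$ maps $R'$ to $R$. By bigness, every element of $\C(B)$ is a quotient of two elements of $R$ of the same degree. Hence for $u\in\C(B')$ there is a homogeneous $0\neq s\in R$ such that $su$ is integral over $R$. Then $su$ has no poles on $X'$, so $su\in R'$. Choose a basis $u_1,\dots,u_e$ of $\C(B')/\C(B)$, its dual basis $u_i^*$ for the trace form, and $0\ne s\in R_k$ such that all $su_i$ and $su_i^*$ lie in $R'$. The maps
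\[
R_{m-k}^{\oplus e}\to R'_m,\ (r_i)\mapsto\sum r_isu_i
\qquad\text{and}\qquad
R'_m\to R_{m+k}^{\oplus e},\ r\mapsto(\operatorname{Tr}(rsu_i^*))
\]
are injective, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgroup}]
For the core, the normal subgroup $\Lambda$ is trivial by assumption. Thus $\delta=\delta_\varphi$ is trivial by \eqref{eqdet}.
\end{proof}

\subsection{Auxiliary results on abelian varieties}

A connected algebraic group $H$ has a largest connected affine subgroup $H_{\rm aff}$, with quotient an abelian variety. It also has a largest subgroup $H_{\rm ant}$ that is anti-affine, i.e.\ has no non-constant regular functions. The latter is connected and central, and $H=H_{\rm aff}H_{\rm ant}$. A connected group isogenous to an anti-affine one is anti-affine, and the unipotent part of an anti-affine group has dimension at most that of its abelian part. If $H$ acts faithfully on a projective manifold $W$, then the stabilisers of points are affine, and so is the kernel of $H\to\operatorname{Alb}(W)$. For all this see \cite{Bri09,BSU13}.

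A vector bundle on an abelian variety is homogeneous, i.e.\ invariant under translations, if and only if it is numerically flat, i.e.\ nef with nef dual \cite[Thm.~4.17]{Muk78}, \cite[Thm.~1.18]{DPS94}. This class is stable under duals, tensor products, extensions, and quotient bundles with $c_1=0$. The first lemma is standard.

\begin{lemma}\label{lemtorsor}
Let $Z\to S$ be a smooth projective morphism onto a smooth variety, whose fibres are abelian varieties. Then it has a finite \'etale multisection.
\end{lemma}

\begin{proof}
The variety $Z$ is a torsor under an abelian scheme $\mathcal J$. Choose a subvariety meeting the general fibre in finitely many points $z_1,\dots,z_m$. The rational map $Z\dashrightarrow\mathcal J$, $z\mapsto\sum(z-z_i)$, is a morphism by Weil's extension theorem. On each fibre it is multiplication by $m$ up to translation, so it is finite and \'etale. Take the preimage of the zero section.
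\end{proof}

\begin{definition}
Let $A$ be an abelian variety. A \emph{quotient volume} is a non-zero element of $\bigwedge^{\dim U}U\subset H^*(A,\Q)$, where $U\subset H^1(A,\Q)$ is a non-zero Hodge substructure.
\end{definition}

In other words, it is the pull-back of a non-zero class of top degree from a quotient of $A$ of positive dimension.

\begin{lemma}\label{lemFM}
To every coherent sheaf $E$ on an abelian variety $A$ one can attach a finite set $\Xi(E)$ of quotient volumes such that
\begin{enumerate}
\item $\Xi(f^*E)=f^*\Xi(E)$ if $f:A'\to A$ is an isogeny composed with a translation;
\item if $\Xi(E)$ is empty, then $E$ is a homogeneous vector bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat E^j$ be the cohomology sheaves of the Fourier--Mukai transform of $E$ on the dual variety $\hat A$. If they all have finite support, then $E$ is a homogeneous vector bundle \cite{Muk81}, and we set $\Xi(E)=\emptyset$. Otherwise let $k>0$ be the maximal dimension of their supports, and let $\sum m_ZZ$ be the sum of the effective $k$-cycles of the $\hat E^j$. Denote by $\Stab Z$ the group of translations preserving $Z$. We identify $H_*(\hat A,\Q)$ with $H^*(A,\Q)$ and let $\Xi(E)$ consist of the following elements.
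\begin{itemize}
\item For each abelian subvariety $C\ne0$ that is the identity component of some $\Stab Z$, the class $\sum m_Z[\Stab Z]$, summed over these $Z$. It is a positive multiple of $[C]$.
\item For each $Z$ with finite stabiliser, the generator of the top exterior power of the lattice
\[
\operatorname{im}\big(H_1(Z',\Z)\to H_1(\hat A/\Stab Z,\Z)\big)\subset H_1(\hat A,\Q),
\]
with its complex orientation, where $Z'$ is a resolution of $Z/\Stab Z$. This lattice spans a non-zero Hodge substructure.
\end{itemize}
A translation of $E$ twists the $\hat E^j$ by a line bundle, so it does not change the cycle. If $f$ is an isogeny, the transform of $f^*E$ is the direct image of the transform of $E$ under $\hat f$ \cite[(3.4)]{Muk81}, so its cycle is $\sum m_Z\hat f_*Z$. Now $\Stab\hat f(Z)=\hat f(\Stab Z)$, and both $Z\to\hat f(Z)$ and $\Stab Z\to\Stab\hat f(Z)$ have degree $|\Stab Z\cap\ker\hat f|$. This proves (1) for the elements of the first kind. It also shows that $Z/\Stab Z\to\hat f(Z)/\Stab\hat f(Z)$ is birational, which proves (1) for those of the second kind.
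\end{proof}

The use of anti-affine groups in the next proof follows Brion \cite{Bri12}.

\begin{lemma}\label{lemhomog}
Let $H$ be a connected affine algebraic group and $Q$ a principal $H$-bundle over an abelian variety $A$. Suppose that $\ad Q$ is homogeneous, and that $c_1(Q_\chi)=0$ for the line bundle $Q_\chi$ associated to every character $\chi$ of $H$. Then there is a connected algebraic group acting on $Q$ which commutes with $H$ and acts transitively on $A$.
\end{lemma}

\begin{proof}
We first show that the bundle $E_U$ associated to any representation $U$ is numerically flat. We may suppose that $U$ is irreducible, of dimension $r$. Then it is a representation of the reductive quotient $\bar H$, and the centre of $\bar H$ acts trivially on $U^{\otimes r}\otimes(\det U)^{-1}$. This representation is therefore a direct summand of a sum of tensor powers of $\operatorname{Lie}\bar H$. The bundle associated to $\operatorname{Lie}\bar H$ is a quotient of $\ad Q$ with trivial determinant, so it is numerically flat. As $c_1(E_U)=0$, the same holds for $E_U^{\otimes r}$ and hence for $E_U$.

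Let now $U$ be faithful. By Chevalley's theorem, $H$ is the stabiliser in $GL(U)$ of a line in some representation $\tau$. Thus $Q$ is the reduction of the frame bundle of $E=E_U$ defined by a line subbundle $M\subset\tau(E)$. Both $E$ and $M$ are homogeneous, so the algebraic group of simultaneous lifts of translations to $E$ and $M$ surjects onto $A$. Its anti-affine part $D$ still surjects onto $A$, and it acts trivially on the finite-dimensional space $\Hom(M,\tau(E))$. Hence $D$ preserves $Q$.
\end{proof}

\section{Invariant fibrations}\label{secfib}

In this section $\varphi$ is a fibration such that $N$ is virtually abelian.

\subsection{The abelian varieties attached to a fibration}

After passing to a cover, $\rho(\Gamma)$ is torsion-free. Then the finite group $\rho(N)$ is trivial, so $V_\Q=N^{ab}\otimes\Q$ and the kernel $N_0$ of $N\to V_\Q$ is finite. After passing to a further cover, $N_0$ is contained in every subgroup of finite index of $\Gamma$. If $\rho(N)$ is trivial and $N_0$ has this property, we call $\varphi$ \emph{normalised}.

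\begin{proposition}\label{propcocycle}
Let $\varphi$ be normalised. Then the kernel of $H_1(F,\Q)\to V_\Q$ is a Hodge substructure, and the map $N\to V_\Q$ extends to a cocycle $c:\Gamma\to V_\Q$.
\end{proposition}

\begin{proof}
Let $\mathbb U\subset R^1\varphi_*\Q$ be the largest local subsystem whose monodromy factors through $\pi_1(B^\circ)\to\Gamma/N$, and let $U\subset H^1(F,\Q)$ be its fibre. It is a sum of isotypic components, hence a subvariation of Hodge structure \cite[1.13]{Del87}. Clearly $\Hom(N,\Q)\subset U$. We will show that the evaluation map $\pi_1(F)\to U^*$ is induced by a cocycle $\Gamma\to U^*$. This gives $U=\Hom(N,\Q)=V_\Q^*$, and both statements follow.

Let $d=\dim F$, and let $\eta\in H^{2d}(X,\Q)$ satisfy $\int_F\eta=1$. Then $\varphi_*(\eta\cup\cdot)$ is a left inverse of $\varphi^*$ on cohomology with coefficients in $\mathbb U^*$. By the Leray spectral sequence, the tautological section of $R^1\varphi_*\Q\otimes\mathbb U^*$ lifts to a class
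\[
u\in H^1(X^\circ,\varphi^*\mathbb U^*)\quad\text{with}\quad\varphi_*(\eta\cup u)=0.
\]
The kernel of $\pi_1(X^\circ)\to\Gamma$ acts trivially on $U^*$. It is generated by the boundaries of small discs $\gamma:\mathbb D\to X$ that meet $X\setminus X^\circ$ only at the origin. It remains to see that $u$ vanishes on such a loop, or on a multiple of it.

Pull the fibration back to $\mathbb D^*$ by $\varphi\circ\gamma$. After a finite base change it extends to a semistable projective family $\pi:\mathcal Y\to\mathbb D$, with a morphism to $X$ and a section lifting $\gamma$. The pull-back of the local system is trivial. By the local invariant cycle theorem \cite{Cle77} we can write $u=w+\pi^*b$ over $\mathbb D^*$, with $w\in H^1(\mathcal Y,U^*)$ and $b\in H^1(\mathbb D^*,U^*)$. Apply $\pi_*(\eta\cup\cdot)$. Since $\pi_*(\eta\cup w)\in H^1(\mathbb D,U^*)=0$, we get $b=0$. Thus $u$ extends to $\mathcal Y$, where the loop bounds the section.
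\end{proof}

Consequently $A=V/c(N)$ is a quotient of $\operatorname{Alb}(F)$, and we obtain a morphism
\[
a:F\to A,
\]
unique up to translation. The corresponding quotient of the relative Albanese torsor gives a factorisation $X^\circ\to\sA\to B^\circ$. We record three properties.
\begin{itemize}
\item For a cover $X'$ we have $F'=F\times_AA'$, because $N_0\subset\pi_1(X')$.
\item Every isogeny onto $A$ is dominated by some such $A'\to A$. Indeed $c$ takes values in a $\Gamma$-stable lattice $\Lambda_0$, since $\Gamma$ is finitely generated, and $c^{-1}(m\Lambda_0)$ is a subgroup of finite index for every $m$.
\item If $g$ preserves $\varphi$, then $X_1\to X_2$ induces an isomorphism from $F_1\to A_1$ to $F_2\to A_2$ for corresponding general fibres. It acts on $H_1(A_i,\Q)=V_\Q$ by $\rho(g)$.
\end{itemize}

\subsection{Minimal fibrations}

\begin{definition}
A triple $(X,G,\varphi)$ is \emph{admissible} if
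\begin{itemize}
\item $G\subset\Comm(X)$ is a countable group that contains $\Gamma$ and preserves $\varphi$;
\item $N$ is virtually abelian, $\varphi$ is normalised, and for general $F$ the map $a:F\to A$ is surjective with connected fibres;
\item the character $|\det\rho|$ is not trivial on $G$.
\end{itemize}
It is \emph{minimal} if no admissible triple on a cover of $X$ has fibres of smaller dimension.
\end{definition}

Since $\Q_{>0}$ is torsion-free, we may always replace $G$ by a subgroup $G'$ of finite index and $\Gamma$ by a subgroup of finite index of $\Gamma\cap G'$. If $X$ does not have property C, then by Theorem \ref{thmcore} and Proposition \ref{propcore} the core gives an admissible triple on some cover. Hence there is also a minimal one.

By a \emph{natural set} we mean an algebraic construction which attaches a finite set of quotient volumes on $A$ to the general fibre $a:F\to A$ of every sufficiently high cover, depends only on the isomorphism class of $a$, and commutes with base change by isogenies. Here algebraic means that the construction can be carried out on the geometric generic fibre, and so in a family over a variety that is \'etale over $B^\circ$. For example, by generic flatness this holds for the construction of Lemma \ref{lemFM} applied to a coherent sheaf on $\sA$.

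\begin{lemma}\label{lemnatural}
For a minimal triple, every natural set is empty.
\end{lemma}

\begin{proof}
The choice of a leaf over $F$ identifies $H^*(A,\Q)$ with $\bigwedge^*V_\Q^*$. After shrinking $B^\circ$, the resulting finite subset $\Xi\subset\bigwedge^*V_\Q^*$ is a locally constant function of the leaf. Since the preimage of $X^\circ$ in $\tX$ is connected, $\Xi$ is constant. It does not depend on the cover, so it is stable under $\rho(G)$.

Suppose that $\xi\in\Xi$. After passing to subgroups of finite index, $G$ fixes $\xi$. Then $G$ preserves the proper rational subspace $V'=\{v\in V\mid\iota_v\xi=0\}$ and acts on $V/V'$ with determinant one. The space $V'$ is a Hodge substructure for every leaf, so it defines an abelian scheme acting on $\sA$. Let $\psi$ be the fibration given by the map from $X^\circ$ to the quotient of $\sA$ by this action. It is preserved by $G$.

A general fibre of $\psi$ is the preimage under $a$ of a coset of $V'/(V'\cap c(N))$, and it maps onto this coset with connected fibres. Hence $\psi$ is normalised, its associated vector space is $V'$, and its map to an abelian variety is the restriction of $a$. As $\det(\rho|_{V'})=\det\rho$, the triple $(X,G,\psi)$ is admissible. This contradicts minimality.
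\end{proof}

\begin{proposition}\label{prophomog}
Let $(X,G,\varphi)$ be minimal. Then for general $F$ the group $\Aut^0(F)$ acts transitively on $A$.
\end{proposition}

\begin{proof}
We have to show that $H^0(F,T_F)\to H^0(A,T_A)$ is onto. By averaging over the deck group, it suffices to do so after base change by an isogeny.

{\em Step 1. The map $a$ is smooth.} Let $Z\subsetneq A$ be the reduced set of critical values. Then $\Xi(\sO_Z)$ is a natural set, so it is empty. Hence $\sO_Z$ is locally free and $Z=\emptyset$.

{\em Step 2. The map $a$ is locally trivial.} Let $W_v=a^{-1}(v)$. The monodromy of $R^2a_*\Q$ is abelian, hence finite \cite[4.2.9]{Del71}. On sufficiently high covers it is trivial, so the spaces $H^2(W_v,\Q)$ are canonically identified. Call an isomorphism $W_v\to W_{v'}$ \emph{marked} if it induces the identity on this space. Marked isomorphisms preserve an ample class, so they are parametrised by a scheme of finite type over $A\times A$. Therefore
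\[
\Sigma=\{t\in A\mid\text{for all }v\text{ there is a marked isomorphism }W_v\to W_{v+t}\}
\]
is a constructible, hence closed, subgroup. Under base change by an isogeny it is replaced by its preimage. If $\Sigma\ne A$, the pull-back of the class of a point of $A/\Sigma$ forms a non-empty natural set. So $\Sigma=A$, and by \cite{FG65} the map $a$ is a fibre bundle with fibre $W=W_0$.

{\em Step 3. Reduction of the structure group.} Let $H=\Aut^0(W)$. The group of marked automorphisms of $W$ has finitely many components. Thus after an isogeny $F=P\times^HW$ for a principal $H$-bundle $P$. The quotient $P/H_{\rm aff}$ is finite over the relative Albanese variety $P\times^H\operatorname{Alb}(W)$, so it is projective. By Lemma \ref{lemtorsor}, after another isogeny $P$ is induced by a principal $H_{\rm aff}$-bundle $Q$.

The set $\Xi(a_*T_{F/A})$ is natural, so $\ad P=a_*T_{F/A}$ is homogeneous. The quotient $\ad P/\ad Q$ is trivial, so $\ad Q$ is homogeneous too.

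{\em Step 4. The characters.} Let $\chi$ be a character of $H_{\rm aff}$. The class $c_\chi=c_1(Q_\chi)\in H^2(A,\Q)$ depends only on $P$. Indeed it is the image of the first obstruction class of $Q$ in $H^2(A,\pi_1(H_{\rm aff})\otimes\Q)$, and $\pi_1(H_{\rm aff})$ injects into $\pi_1(H)$.

Let $T_W$ be a maximal torus of the radical of $H_{\rm aff}$. Its character group and that of $H_{\rm aff}$ agree after tensoring with $\Q$. Let $\Phi$ be the finite set of weights of $T_W$ on the tangent spaces at its fixed points in $W$. Fixed points exist and $T_W$ acts faithfully on their tangent spaces, so $\Phi$ spans the rational characters. The set $\Phi$ does not depend on $T_W$ and is stable under $\Aut(W)$. Hence $\{c_\chi\mid\chi\in\Phi\}$ depends only on $a$. The highest non-zero power of a non-zero rational $(1,1)$-class is a quotient volume. Thus Lemma \ref{lemnatural} gives $c_\chi=0$ for all $\chi$.

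By Lemma \ref{lemhomog} a connected group acts on $F=Q\times^{H_{\rm aff}}W$, transitively on $A$.
\end{proof}

\section{Torus actions}\label{sectorus}

We obtain the torus as the closure of an infinite group of finite order symmetries. This idea was used by van Limbeek \cite{vL18} for towers of Galois self-covers. In our situation compactness is known at first only on the general fibres, and the following lemma extends it to the whole manifold.

\subsection{An extension lemma}

\begin{lemma}\label{lemextension}
Let $(Y,\omega)$ be a Galois covering space of a compact K\"ahler manifold, with deck group $\bar\Gamma$. Let $\Theta\subset\Aut(Y)$ be a subgroup that is normalised by $\bar\Gamma$ and embedded as an abstract group in a compact torus $K$. Suppose that
\begin{enumerate}
\item the distance from $y$ to $hy$ is bounded for $y\in Y$ and $h\in\Theta$;
\item there is an analytic subset $Z\subsetneq Y$ such that $h\to\operatorname{id}$ locally uniformly on $Y\setminus Z$ when $h\to1$ in $K$;
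\item $\Theta$ is a torsion group or acts trivially on $H_2(Y,\R)$.
\end{enumerate}
Then the closure of $\Theta$ in $\Aut(Y)$ is a compact abelian Lie group acting smoothly.
\end{lemma}

\begin{proof}
Let $\Omega_0\subset Y$ be a relatively compact open set whose $\bar\Gamma$-translates cover $Y$. By (1) the set $\Omega=\Theta\cdot\Omega_0$ is relatively compact, so the image of $H_2(\Omega,\Z)$ in $H_2(Y,\R)$ is a free abelian group of finite rank. Torsion subgroups of $GL_r(\Z)$ are finite. So in the torsion case some subgroup $m\Theta$ acts trivially on this image. It has finite index and is normalised by $\bar\Gamma$, and we replace $\Theta$ by it. In both cases, every $2$-cycle $\sigma$ contained in a $\bar\Gamma$-translate of $\Omega$ now satisfies
\begin{equation}\label{eqcycle}
\int_{h\sigma}\omega=\int_\sigma\omega\qquad\text{for all }h\in\Theta.
\end{equation}

{\em Claim: the convergence in (2) holds on all of $Y$.} Fix $y\in Y$. Choose a coordinate ball $\{|z|<1\}$ centred at $y$ and relatively compact in a translate of $\Omega$. Write $z=(z_1,z')$, where the $z_1$-axis is not contained in $Z$. For arbitrarily small $r>0$ there is $0<\varepsilon<r$ such that $\{|z_1|=r,\ |z'|\le\varepsilon\}$ does not meet $Z$. Near this compact set, $h$ and $h^{-1}$ converge to the identity together with their derivatives.

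Let $\Delta$ be one of the discs $\{|z_1|\le r\}\times\{z'\}$ with $|z'|\le\varepsilon$. Let $\Sigma$ be the cylinder formed by the segments joining $\partial\Delta$ to $h\partial\Delta$. The areas of $\Sigma$ and $h^{-1}\Sigma$ tend to zero, uniformly in $z'$. Applying \eqref{eqcycle} to $h^{-1}$ and the cycle $\sigma=h\Delta-\Delta-\Sigma$ gives
\[
\area(h\Delta)+\area(h^{-1}\Delta)=2\area(\Delta)+o(1).
\]
In particular $\area(h\Delta)\le O(r^2)+o(1)$. The boundary of $h\Delta$ lies in $\{|z|<1/4\}$. If $h\Delta$ contained a point with $|z|=1/2$, Lelong's inequality would bound its area below by a positive constant independent of $r$. Hence, for $r$ small and $h$ close to $1$, the map $h$ sends the whole polydisc into the coordinate ball. The claim follows from the maximum principle.

The group $\Theta$ is covered by finitely many translates of any neighbourhood of $1$ in $K$. By the claim it is totally bounded for uniform convergence on compact sets. Since $Y$ is complete, its closure is a compact subgroup of $\Aut(Y)$. We conclude by \cite{BM46}.
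\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{subsecB}

After passing to a cover we have a minimal triple $(X,G,\varphi)$.

{\em Step 1. A canonical commutative group on the leaves.} Let $D$ be the anti-affine part of the connected automorphism group of the generic fibre of $\varphi$. Its abelian, toric and unipotent parts each have dimension at most $\dim F$. An isogenous group acts on the generic fibre of any cover. We replace $X$ by a cover for which $\dim D$ is maximal. Then the Lie algebra of $D$ gives the same vector fields on all further covers.

After shrinking $B^\circ$, the group $D$ extends to a smooth commutative group scheme $\sD\to B^\circ$ acting faithfully on the fibres, such that the $\pi_1(\sD_b)$ form a local system. By Proposition \ref{prophomog} the group $\sD_b$ surjects onto $A$. So the image of $\pi_1(\sD_b)$ in $N$ has finite index. It is normal in $\Gamma$, and we replace $\Lambda$ by its intersection with this image. On a leaf $L$ over $b$, the Lie algebra of $\sD_b$ generates a connected commutative group $D_L\subset\Aut(L)$, which contains $\Lambda$.

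Let $Y=\tX/\Lambda$ and let $Y^\circ$ be the preimage of $X^\circ$. The maximal compact subgroups of the groups $D_L/\Lambda$ form a local system of compact tori, with fibre $K$ say. They contain all torsion points. Their flat sections are holomorphic, being exponentials of real linear combinations of periods. Thus $K$ acts continuously and by biholomorphisms on each component $Y_U$ of the preimage in $Y$ of a ball $U\subset B^\circ$.

{\em Step 2. The conjugates of $\Lambda$.} An element $g\in G$ induces an isomorphism between the generic fibres of two covers. By the choice of $X$ and the countability of $G$, a very general leaf $L$ therefore satisfies
\[
gD_Lg^{-1}=D_{gL}\qquad\text{for all }g\in G.
\]
Let $M\subset G$ be the subgroup generated by all $g\Lambda g^{-1}$. It preserves every very general leaf $L$ and acts on it through $D_L$. These leaves are dense in $\tX$, so $M$ is abelian. Each $g\Lambda g^{-1}$ is commensurable with $\Lambda$, so $M\otimes\Q=V_\Q$ and $\Theta=M/\Lambda$ is a torsion group. Moreover
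\begin{equation}\label{eqnotfg}
M/M_{\rm tors}\ \text{ is not finitely generated,}
\end{equation}
since otherwise it would be a $G$-stable lattice in $V_\Q$ and $|\det\rho|$ would be trivial.

{\em Step 3. The closure.} The group $\Theta$ acts faithfully on $Y$ and is normalised by $\Gamma/\Lambda$. On every very general fibre in $Y_U$, an element of order $m$ agrees with one of the finitely many $m$-torsion points of $K$. By the identity theorem it agrees with a single one on all of $Y_U$. This defines an embedding $\Theta\subset K$, compatible with parallel transport on the connected manifold $Y^\circ$. So condition (2) of Lemma \ref{lemextension} holds with $Z=Y\setminus Y^\circ$.

The compact connected submanifolds $L/\Lambda\subset Y$ all have the same volume. By Lelong's inequality their diameters in $Y$ are bounded. They are preserved by $\Theta$, so condition (1) holds on $Y^\circ$ and by continuity on $Y$.

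Let $T$ be the identity component of the closure of $\Theta$. By Lemma \ref{lemextension} it is a compact torus, normalised by $\Gamma/\Lambda$ and containing a subgroup of finite index of $\Theta$. Suppose that $\pi_1(T)\to\Lambda$ is zero. Then $T$ lifts to an action on $\tX$ commuting with $\Lambda$, and a subgroup of finite index of $M$ lies in $T_{\rm tors}\times\Lambda$. This contradicts \eqref{eqnotfg}.

Finally, some $v\in\operatorname{Lie}T$ lifts to a vector field on $\tX$ whose time-one map is a non-trivial deck transformation. This field has no zeros. \qed

\section{Non-uniruled manifolds}\label{secnonuni}

We keep the notation of Subsection \ref{subsecB} and suppose that $X$ is not uniruled. Then the automorphism group of the generic fibre contains no affine subgroup of positive dimension, so $\sD$ is an abelian scheme. The local system $\fk=\operatorname{Lie}K$ on $B^\circ$ is the polarisable variation of Hodge structure $H_1(\sD_b,\R)$. We denote its complex structure by $J$. The torus $T$ acts on $Y^\circ$ through flat sections of $K$, and its Lie algebra defines a local subsystem $\ft\subset\fk$.

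We now replace $T$ by a torus of maximal dimension among the tori of automorphisms of $Y$ that contain $T$, are normalised by $\Gamma/\Lambda$, and act on $Y^\circ$ through flat sections of $K$.

\begin{lemma}\label{lemcomplex}
We have $J\ft=\ft$.
\end{lemma}

\begin{proof}
By \cite[1.13]{Del87} we have $\fk_\C=\bigoplus S_i\otimes H_i$, where the $S_i$ are complex variations of Hodge structure on pairwise non-isomorphic irreducible local systems and the $H_i$ are constant Hodge structures. Only two Hodge types occur in $\fk_\C$. If $S_i$ has two types, then $H_i$ has one, and every local subsystem of $S_i\otimes H_i$ is $J$-stable. If $S_i$ has one type, then $J$ is flat on $S_i\otimes H_i$. This gives a real decomposition $\ft=\ft_1\oplus\ft_2$ such that $J\ft_1=\ft_1$ and $J$ is flat on $\ft_2$.

For $v\in\ft_2$ the section $Jv$ is flat. The vector field it defines on $Y^\circ$ is obtained from that of $v$ by applying the complex structure of $Y$, so it extends to $Y$. Thus $\mathfrak s=\ft+J\ft_2$ consists of infinitesimal automorphisms of $Y$. Their flows move points by a bounded distance, so they are complete. The connected group $\exp\mathfrak s$ acts trivially on homology and is normalised by $\Gamma/\Lambda$. By Lemma \ref{lemextension} its closure is a torus of the kind considered above. By maximality $\mathfrak s=\ft$.
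\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Multiplication by two shows that (3) implies (2). If $f$ is an \'etale endomorphism of degree at least two of a cover $p:X'\to X$, then $p$ and $p\circ f$ have different degrees. So (2) implies (1).

Suppose (1), and let $T$ be as above. By Lemma \ref{lemcomplex} its orbits in $Y^\circ$ are complex submanifolds, and the stabilisers there are finite. Averaging over $T$, we obtain a K\"ahler form $\omega$ on $Y$ that is invariant under $T$ and $\Gamma$. For $v,w\in\ft$ the form $\iota_v\omega$ is closed and the function $\langle v,w\rangle=\omega(v,w)$ is constant. Evaluating on a complex orbit shows that this pairing is non-degenerate. Define $\mu:\tX\to\ft$ by $d\langle v,\mu\rangle=\iota_v\omega$. Then
\[
\mu(\exp(w)x)=\mu(x)+w,\qquad \mu(\gamma x)=\Ad(\gamma)\mu(x)+b(\gamma)
\]
for $w\in\ft$ and $\gamma\in\Gamma$, where $b:\Gamma\to\ft$ is a cocycle. In particular $\ft$ acts freely and properly on $\tX$. The lattice $\Lambda_T=\pi_1(T)\subset\ft$ embeds as a normal subgroup in $\Gamma$, and $b$ restricts to the inclusion of $\Lambda_T$.

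Since $\Gamma$ is finitely generated, the cocycles with this restriction form an affine space defined over $\Q$. So there is one, say $b'$, with values in $\frac1m\Lambda_T$ for some $m$. Set
\[
\Gamma'=\{\gamma\in\Gamma\mid b'(\gamma)\in\Lambda_T,\ \Ad(\gamma)\text{ is trivial on }\Lambda_T/3\Lambda_T\}.
\]
This is a subgroup of finite index containing $\Lambda_T$.

We claim that the stabiliser in $\Gamma'$ of every orbit $O=\exp(\ft)x$ is $\Lambda_T$. Let $\gamma\in\Gamma'$ preserve $O$. Since $O/\Lambda_T$ is compact, some power $\gamma^k$ lies in $\Lambda_T$. So $\Ad(\gamma)$ has finite order, and it is trivial by Minkowski's lemma. Hence $\gamma$ acts on $O$ as the translation by some $w\in\ft$. We have $kw=b'(\gamma^k)=kb'(\gamma)$, so $w\in\Lambda_T$. The deck transformation $\gamma\exp(-w)$ has a fixed point and is therefore trivial. This proves the claim.

By continuity all orbits are complex. Their tangent spaces are spanned by holomorphic vector fields, so they form a holomorphic foliation and $\tX/\ft$ is a complex manifold. The group $\Gamma'/\Lambda_T$ acts on it properly, and freely by the claim. Denoting the quotient by $S$, we obtain a holomorphic submersion
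\[
X'=\tX/\Gamma'\to S
\]
whose fibres are abelian varieties of positive dimension. The manifold $S$ is projective, since it embeds into the Hilbert scheme of $X'$. By Lemma \ref{lemtorsor} the submersion acquires a section after a finite \'etale base change, so it becomes an abelian scheme.
\end{proof}

\section{Uniruled manifolds}\label{secuni}

Let $A=E_1\times E_2\times E_3=\C^3/\Lambda$, where the $E_i$ are pairwise non-isogenous elliptic curves without complex multiplication, and let $w_1,w_2,w_3$ be the coordinates. For a module $P$ of finite length over $R=\C[[x,y,z]]$, the operator
\[
\bar\partial+x\,d\bar w_1+y\,d\bar w_2+z\,d\bar w_3
\]
defines a holomorphic vector bundle $E(P)$ with fibre $P$ on $A$ and on each of its covers $A'$. It is an iterated extension of trivial line bundles.

\begin{lemma}\label{lemmodule}
Let $M$ be a line bundle on $A'$ and let $P,P'\neq0$. Then $E(P)\simeq E(P')\otimes M$ if and only if $M$ is trivial and $P\simeq P'$.
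\end{lemma}

\begin{proof}
Suppose that the bundles are isomorphic. Then $c_1(M)=0$ and $E(P')\otimes M$ has a section, so $M$ is trivial. A homomorphism $E(P)\to E(P')$ is a smooth map $u:A'\to\Hom_\C(P,P')$ such that each $\partial u/\partial\bar w_j$ is obtained from $u$ by a constant nilpotent operator. The non-constant Fourier coefficients of $u$ must vanish. So $u$ is constant, and the equations say that it is $R$-linear. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Set
\[
P=R/(z,\ y-x^2,\ x^3)\ \oplus\ R/(x-yz,\ y^2,\ z^2),\qquad X=\PP(E(P)).
\]
The summands are indecomposable of lengths three and four, so $X$ is a $\PP^6$-bundle over $A$. Its covers are the pull-backs to the covers of $A$.

Every isogeny between covers of $A$ has the form $\psi=\operatorname{diag}(s,t,u)$ with $s,t,u\in\Q^*$. The pull-back by $\psi$ replaces the operators $x,y,z$ by $sx,ty,uz$, while translations do not change $E(P)$. By the Krull--Schmidt theorem, the new module is isomorphic to $P$ if and only if this substitution preserves both ideals. This means $t=s^2$ and $s=tu$, that is
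\begin{equation}\label{eqweights}
\psi=\operatorname{diag}(s,s^2,s^{-1}).
\end{equation}
For $s=2$ this map sends the lattice $\operatorname{diag}(1,1,2)\Lambda$ of index $4$ onto the lattice $\operatorname{diag}(2,4,1)\Lambda$ of index $64$. The two corresponding covers of $X$ are therefore isomorphic.

Let now $f$ be an \'etale endomorphism of a cover $X'\to A'$. It induces an isogeny $\psi$ of $A'$, up to translation, and it is an isomorphism on the fibres. By Lemma \ref{lemmodule} the map $\psi$ has the form \eqref{eqweights}. Since it maps a lattice into itself, $s$ and $s^{-1}$ are integers. Hence $s=\pm1$ and $\deg f=1$.
\end{proof}

\end{document}
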